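\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hf}{\frac{1}{2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{A direct classification of irreducible modules for the
$N=2$ superconformal vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The irreducible vacuum module $L_c$ of the $N=2$ superconformal algebra is a
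simple vertex operator superalgebra (SVOA). Eholzer and Gaberdiel \cite{EG}
studied its Zhu algebra for a few values of $c$. Adamovi\'c \cite{Ad} then
classified the irreducible $L_c$--modules for $c=\frac{3m}{m+2}$, where $m$ is
any admissible level.

His proof carries the problem to $\widehat{sl}_2$ and back, by the
Kazama--Suzuki construction and its inverse. It rests on two substantial
results. One is the equivalence of categories of \cite{FST}. The other is the
classification of modules for the simple affine vertex algebra \cite{AM}, which
depends on the singular vector formula of \cite{MFF} and on the Kac--Wakimoto
theory of admissible modules. The coset step was later streamlined in
\cite{CLRW}, and the affine classification was reproved with Jack polynomials
in \cite{RW}. All proofs known to us pass through $\widehat{sl}_2$.

In this paper we give a proof which stays inside the $N=2$ algebra. It uses the
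PBW theorem, spectral flow and the basic properties of vertex operators. It
needs no coset, no determinant formula and no singular vector formula. Even the
fact that the universal vertex algebra is not simple is proved along the way.

We now state the result. Write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. A
number $m=t/u$, with $t\in\Z$ and $u\in\N$ coprime, is {\em admissible} if
$N=2u+t-2\ge0$. For such $m$ put $c_m=\frac{3m}{m+2}$ and
\begin{align*}
S^m&=\{n-k(m+2)\mid n,k\in\Z_+,\ n\le N,\ k\le u-1\},\\
W^{c_m}&=\Big\{\Big(\frac{jk-\frac14}{m+2},\frac{j-k}{m+2}\Big)\ \Big|\
 j,k\in\tfrac12+\Z_+,\ j+k\le N+1\Big\},\\
D^{c_m}&=\Big\{(h,q)\in\C^2\ \Big|\ q^2+\frac{4h}{m+2}=\frac{r(r+2)}{(m+2)^2}
 \mbox{ for some } r\in S^m\setminus\Z\Big\}.
\end{align*}
Let $L_{h,q,c}$ be the irreducible module of highest weight $(h,q)$ and central
charge $c$.

\begin{theorem}[\cite{Ad}]\label{main1}
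For $m\in\N$, the irreducible $L_{c_m}$--modules are exactly the modules
$L_{h,q,c_m}$ with $(h,q)\in W^{c_m}$.
\end{theorem}
These are the weights of the unitary discrete series \cite{BFK}.

\begin{theorem}[\cite{Ad}]\label{main2}
For admissible $m\notin\N$, the irreducible $L_{c_m}$--modules are exactly the
modules $L_{h,q,c_m}$ with $(h,q)\in W^{c_m}\cup D^{c_m}$.
\end{theorem}

Both theorems follow from counting the roots of one polynomial. Put $p=N+2$.
The maximal ideal of the universal vertex algebra contains a singular vector of
level $d=uj(j+1)/p$, for some $1\le j\le p-1$ (Section 3). On highest weight
vectors with $2h=q$ it acts by a nonzero polynomial in $q$ of degree at most
$d$. A three-point function gives $j$ roots (Section 4), and spectral flow turns
each of them into $u$ roots (Section 2). So $ju\le d$. This forces $j=p-1$ and
leaves no room for other roots (Section 5). The same count shows that one
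singular vector generates the maximal ideal, which Koshida and Sato \cite{KS}
had deduced from the coset construction.

Several of the ideas are borrowed. Spectral flow goes back to \cite{SS}.
Extremal vectors, cusps and chiral (or topological) Verma modules come from
Semikhatov and Tipunin \cite{ST} and from \cite{FST}, where the formulas of
Lemma \ref{step} can also be found. Spectral flow was used to constrain highest
weights of a vertex algebra in \cite{Ar}. Our Zariski closure arguments imitate
Mathieu's coherent families \cite{M}. Lemma \ref{reflect} is an elementary
substitute for the complex powers of \cite{MFF}, \cite{ST} and for the Enright
functor as used in \cite{GS}.

\section{The $N=2$ superconformal vertex algebra}

In this section we fix notation and list the general facts that we use.
Throughout, $m$ is admissible and
$$
\kappa=m+2=p/u,\qquad p\ge2,\qquad (p,u)=1,\qquad c=c_m=3-6/\kappa .
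$$
The Lie superalgebra $\cA$ has even generators $L_n,T_n$ ($n\in\Z$), odd
generators $G^\pm_r$ ($r\in\hf+\Z$), and a central element which always acts as
$c$. The nonzero brackets are
\begin{gather*}
[L_k,L_n]=(k-n)L_{k+n}+\tfrac{c}{12}(k^3-k)\delta_{k+n,0},\qquad
[L_k,T_n]=-nT_{k+n},\\
[T_k,T_n]=\tfrac c3k\delta_{k+n,0},\qquad
[L_k,G_r^\pm]=(\tfrac k2-r)G^\pm_{k+r},\qquad [T_k,G^\pm_r]=\pm G^\pm_{k+r},\\
\{G^+_r,G^-_s\}=2L_{r+s}+(r-s)T_{r+s}+\tfrac c3(r^2-\tfrac14)\delta_{r+s,0}.
\end{gather*}
A {\em singular vector} of weight $\lambda=(h,q)$ is a nonzero vector which is
killed by all positive modes and has $L_0=h$, $T_0=q$. We write $M_\lambda$ for
the Verma module and $L_\lambda=L_{h,q,c}$ for its irreducible quotient. In a
highest weight module, the {\em level} and {\em charge} of a vector are its
$L_0$-- and $T_0$--eigenvalues minus those of the highest weight vector.

The quotient $V_c$ of $M_{(0,0)}$ by the relations $G^\pm_{-1/2}\vac=0$ is an
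SVOA, with generating fields
$$
T(z)=\sum T_nz^{-n-1},\qquad L(z)=\sum L_nz^{-n-2},\qquad
G^\pm(z)=\sum G^\pm_rz^{-r-3/2}.
$$
Its weak modules are the restricted $\cA$--modules of central charge $c$, and
its ideals are its $\cA$--submodules (cf. \cite{K}, \cite{Li1}). Let $J$ be the
maximal proper submodule, so that $L_c=V_c/J$.

As usual, the modules in Theorems \ref{main1} and \ref{main2} are
$\hf\Z_+$--graded and are taken up to parity. The top level of an irreducible
one is irreducible over $\C[L_0,T_0]$, so the module is some $L_\lambda$. For an
ideal $I$ of $V_c$ set
$$
Z(I)=\{\lambda\in\C^2\mid I\mbox{ annihilates }L_\lambda\}.
$$
We have to determine $Z(J)$.

Let $v$ be the highest weight vector of $L_\lambda$. Let $v'$ be the functional
with $\la v',v\ra=1$ which vanishes on all positive levels. For $a\in V_c$ put
$\phi_\lambda(a)=\la v',Y(a,1)v\ra$. The next lemma is all that we need of Zhu's
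theory (cf. \cite{KWn}).

\begin{lemma}\label{zhu}
{\rm(1)} If $a$ has level $d$, then $\phi_\lambda(a)$ is a polynomial in
$\lambda$ of degree at most $d$.

{\rm(2)} $\lambda\in Z(I)$ if and only if $\phi_\lambda(I)=0$. In particular,
$Z(I)$ is Zariski closed.
\end{lemma}
\pf (1) A PBW monomial of level $d$ in $V_c$ has at most $d$ factors. So
$\phi_\lambda(a)$ is a fixed finite combination of numbers
$\la v',X_1\cdots X_kv\ra$ with $X_i\in\cA$ and $k\le d$. By the PBW theorem,
each of these is a polynomial of degree at most $k$.

(2) Necessity is clear. Suppose $\phi_\lambda(I)=0$. For $a\in I$, the bracket
of a mode with $Y(a,z)$ is a combination of fields $Y(b,z)$, $b\in I$. Moving
negative modes to the left, we get $\la v',Y(a,z)L_\lambda\ra=0$ for all
$a\in I$. So the coefficients of $Y(I,z)L_\lambda$ span a proper submodule,
which must be zero. \eop

We use two more standard facts.

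\medskip\noindent{\bf Rationality} (cf. \cite{FHL}, \cite{K}). Let $X(z)$ be a
generating field, and let $a\in V_c$, $b\in L_\lambda$ be homogeneous. There is
a rational function, regular on $\C\setminus\{0,1\}$, whose expansions at
$\infty$, $0$ and $1$ are respectively
\begin{equation}\label{rat}
\la v',X(z)Y(a,1)b\ra,\quad \pm\la v',Y(a,1)X(z)b\ra,\quad
\la v',Y(X(z-1)a,1)b\ra .
\end{equation}

\noindent{\bf Spectral flow.} For $\theta\in\Z$, let $\sigma_\theta$ be the
automorphism
$$
G^\pm_r\mapsto G^\pm_{r\mp\theta},\qquad
T_n\mapsto T_n-\tfrac c3\theta\delta_{n,0},\qquad
L_n\mapsto L_n-\theta T_n+\tfrac c6\theta^2\delta_{n,0}.
$$
For a weak $V_c$--module $M$, let $M^\theta$ be $M$ with $X\in\cA$ acting as
$\sigma_\theta(X)$. Then $(M^\theta)^{\theta'}=M^{\theta+\theta'}$. By Li's
construction \cite{Li2}, \cite{Li3}, the vertex operators of $M^\theta$ are
$Y(\Delta(z)a,z)$, where
$\Delta(z)=z^{-\theta T_0}\exp\big(\theta\sum_{k\ge1}\frac{T_k}{k}(-z)^{-k}\big)$.
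Since $\Delta(z)$ preserves ideals, {\em an ideal which annihilates $M$ also
annihilates $M^\theta$.}

\section{Twisted singular vectors}

In this section we follow a highest weight under spectral flow. We use the
coordinates
$$
[\mu,y]=[-\mu,y]=\Big(\frac{\mu^2-y^2-1}{4\kappa},\ \frac y\kappa\Big)\in\C^2 .
$$
Let $P_\mu$ be the parabola $\{[\mu,y]\mid y\in\C\}$. A Zariski closed set which
contains infinitely many points of $P_\mu$ contains all of it. The line $2h=q$
consists of the weights
$$
\lambda_\mu=[\mu,\mu-1]=\Big(\frac{\mu-1}{2\kappa},\frac{\mu-1}{\kappa}\Big),
$$
and it meets $P_\mu$ in $\lambda_{\pm\mu}$. Put
$$
\Sigma=S^m+1=\{n-k\kappa\mid 1\le n\le p-1,\ 0\le k\le u-1\}.
$$
The point of $W^{c_m}$ with parameters $j,k$ is $[j+k,j-k]$. Hence
\begin{equation}\label{WD}
W^{c_m}=\{[n,n-1-2i]\mid 0\le i<n\le p-1\},\qquad
D^{c_m}=\bigcup_{\mu\in\Sigma\setminus\Z}P_\mu .
\end{equation}

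\begin{definition}
A $\theta$--vector of weight $\lambda$ in $M$ is a singular vector of weight
$\lambda$ in $M^\theta$. For a $\theta$--vector $v$ set
$v^\pm=G^\pm_{\mp\theta-1/2}v$. We call $v$ chiral if $v^+=0$.
\end{definition}
So a $\theta$--vector is an eigenvector of $L_0$ and $T_0$ which is killed by
$L_n,T_n$ for $n>0$, by $G^+_r$ for $r>-\theta$, and by $G^-_r$ for $r>\theta$.

\begin{lemma}\label{step}
Let $v$ be a $\theta$--vector of weight $[\mu,y]$.

{\rm(1)} $G^\mp_{\pm\theta+1/2}\,v^\pm=\frac{1}{2\kappa}\big(\mu^2-(y\pm1)^2\big)v$.

{\rm(2)} If $v^\pm\ne0$, it is a $(\theta\pm1)$--vector of weight $[\mu,y\pm2]$.

{\rm(3)} If $v$ is chiral, its weight is $\lambda_\nu$ with $\nu=y+1$, and it is
also a $(\theta+1)$--vector of weight $[\nu-\kappa,\nu-\kappa+1]$.
\end{lemma}
\pf Replacing $M$ by $M^\theta$, we may take $\theta=0$. Write $[\mu,y]=(h,q)$.
Part (1) is the relation $G^\mp_{1/2}G^\pm_{-1/2}v=(2h\mp q)v$. The annihilation
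conditions in (2) and (3) are immediate from the brackets. The weight of $v^\pm$
in $M^{\pm1}$ is $(h\mp q-\frac1\kappa,\,q\pm\frac2\kappa)=[\mu,y\pm2]$. If
$v^+=0$, then $2h=q$ by (1). The weight of $v$ in $M^1$ is then $(-q'/2,q')$ with
$q'=q-c/3=(\nu-\kappa+1)/\kappa$. \eop

For a chiral $\theta$--vector $v$ of weight $\lambda_\mu$, define $v^{(0)}=v$ and
$v^{(i+1)}=G^-_{\theta-i-1/2}v^{(i)}$. By Lemma \ref{step}, $v^{(i)}$ is zero or
a $(\theta-i)$--vector of weight $[\mu,\mu-1-2i]$, and
\begin{equation}\label{string}
(v^{(i)})^+=\tfrac{2}{\kappa}\,i(\mu-i)\,v^{(i-1)} .
\end{equation}
In particular, {\em if $\mu\notin\{1,\dots,i\}$, then $v^{(i)}$ is nonzero and
generates the same submodule as $v$.}

For an ideal $I$ set $S(I)=\{\mu\in\C\mid\lambda_\mu\in Z(I)\}$.

\begin{lemma}\label{rules}
{\rm(1)} If $I$ annihilates $M$, then the weight of every $\theta$--vector in $M$
lies in $Z(I)$.

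{\rm(2)} If $[\mu,y]\in Z(I)$ and $(y\pm1)^2\ne\mu^2$, then $[\mu,y\pm2]\in Z(I)$.

{\rm(3)} If $\mu\in S(I)$ and $\mu-\kappa\notin\Z$, then
$P_{\mu-\kappa}\subset Z(I)$. In particular $\mu-\kappa\in S(I)$.
\end{lemma}
\pf If the weight in (1) is $\lambda$, then $L_\lambda$ is a subquotient of
$M^\theta$, which $I$ annihilates. Part (2) follows from (1) and Lemma
\ref{step}(1),(2). For (3) put $\nu=\mu-\kappa$. Part (1) and Lemma
\ref{step}(3) give $[\nu,\nu+1]\in Z(I)$. Since $\nu\notin\Z$, part (2) gives
$[\nu,\nu+1+2i]\in Z(I)$ for all $i\in\Z_+$. As $Z(I)$ is closed, it contains
$P_\nu$. \eop

\section{Chiral Verma modules and the ideal $J$}

In this section we locate a nonzero vector of $J$ without computing it. (That
$J\ne0$ is well known, see \cite{GK}.)

Let $K(\mu)$ be the quotient of $M_{\lambda_\mu}$ by the relation
$G^+_{-1/2}v=0$. It is induced from a one-dimensional module, and has a PBW basis
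in the generators
$$
L_{-n},\ T_{-n}\quad(n\ge1),\qquad G^+_{-r}\quad(r\ge\tfrac32),\qquad
G^-_{-r}\quad(r\ge\tfrac12).
$$
The module $V_c$ is the quotient of $K(1)$ by the submodule generated by
$v^{(1)}$. Its PBW basis omits $L_{-1}$ and $G^-_{-1/2}$.

Define the {\em depth} of a vector of level $\ell$ and charge $j$ to be
$d=\ell-j^2/2$. The PBW bases show that $d\in\Z_+$ and
\begin{equation}\label{bound}
d\ge j\ \mbox{ in } K(\mu),\qquad d\ge|j|\ \mbox{ in } V_c .
\end{equation}
On vectors of charge $j$, the modes $L_n,T_n$ change the depth by $-n$, and
$G^\pm_r$ changes it by $-r\mp j-\hf$. Subquotients of $K(\mu)$ inherit the
gradings by charge and depth.

\begin{definition}
A vector of charge $j$ in a subquotient of $K(\mu)$ is extremal if it is a
$j$--vector. It is a cusp if it is a chiral $j$--vector.
\end{definition}
If $w$ is extremal, then $w^\pm$ is zero or extremal of the same depth.

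\begin{lemma}\label{cusp}
Let $Q$ be a nonzero subquotient of $K(\mu)$.

{\rm(1)} $Q$ contains a cusp whose depth is the least depth occurring in $Q$.

{\rm(2)} A cusp of charge $j$ and depth $d$ has weight $\lambda_{\mu+2j}$, and
\begin{equation}\label{depth}
\kappa d=j(\mu+j).
\end{equation}

{\rm(3)} If $\mu=1$ and $Q$ is a subquotient of $J$, every cusp in $Q$ has charge
$j\ge1$.
\end{lemma}
\pf (1) Among the vectors of least depth, take one of greatest charge $j$; this
is possible by (\ref{bound}). The mode $G^+_{-j-1/2}$ preserves its depth and
raises its charge. The other modes which have to kill it lower its depth.

(2) In $Q^j$ the cusp has $T_0$--eigenvalue $(\mu+2j-1)/\kappa$, and
$L_0-T_0/2$ acts on it by $d-j(\mu+j)/\kappa$. The last number is zero by Lemma
\ref{step}(3).

(3) By (\ref{bound}), the vectors of depth $0$ in $V_c$ are the multiples of
$\vac$. So the cusp $w$ has $d>0$, and $j\ne0$ by (\ref{depth}). If $j<0$, then
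$1+2j\notin\N$ and all $w^{(i)}$ are nonzero. They have depth $d$ and charge
$j-i$, which contradicts (\ref{bound}). \eop

\begin{corollary}\label{nonzero}
If $I$ is a nonzero ideal of $V_c$, then $S(I)\ne\C$.
\end{corollary}
\pf For $\mu\notin\Q$, equation (\ref{depth}) forces $j=d=0$. So every nonzero
submodule of $K(\mu)$ contains $v$, and $K(\mu)=L_{\lambda_\mu}$. If $S(I)=\C$,
then $I$ annihilates these modules. The matrix entries of vertex operators in
the PBW basis are polynomials in $\mu$, so $I$ annihilates every $K(\mu)$. Then
it annihilates the quotient $V_c$ of $K(1)$, and $I=0$. \eop

Let $E(\mu)\subset\Z$ be the set of charges of the cusps in $K(\mu)$.

\begin{lemma}\label{reflect}
{\rm(1)} $E(\kappa-\mu)=-E(\mu)$ for all $\mu$.

{\rm(2)} $E(-\mu)=-E(\mu)$ for $\mu\notin\Z$.
\end{lemma}
\pf (1) Compose $\sigma_1$ with the automorphism $G^\pm_r\mapsto G^\mp_r$,
$T_n\mapsto-T_n$, $L_n\mapsto L_n$. We get an automorphism with
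$$
G^+_r\mapsto G^-_{r+1},\qquad G^-_r\mapsto G^+_{r-1},\qquad
T_0\mapsto\tfrac c3-T_0 .
$$
Twisting by it turns chiral $j$--vectors into chiral $(-j)$--vectors and reverses
charges. It turns $K(\mu)$ into $K(\kappa-\mu)$, because
$\frac c3-\frac{\mu-1}\kappa=\frac{\kappa-\mu-1}{\kappa}$.

(2) For $n\in\N$ the vector $v^{(n)}$ generates $K(\mu)$, so there is a
surjection
\begin{equation}\label{surj}
M_{[\mu,\mu-1-2n]}\longrightarrow K(\mu)^{-n}.
\end{equation}
We claim that it is bijective on levels $\le n$. In the $L_0$--grading of
$K(\mu)^{-n}$, the PBW generator $G^\pm_{-r}$ has degree $r\pm n$, and the even
generators keep their degrees. Apply $1+x^{-s}=x^{-s}(1+x^s)$ to the $n$ odd
generators of negative degree. Up to a power of $x$, the graded dimension of
$K(\mu)^{-n}$ becomes
$$
\frac1{1+x^{n+1/2}}\ \prod_{k\ge1}\frac{(1+x^{k-1/2})^2}{(1-x^k)^2}.
$$
The product is the graded dimension of a Verma module, which proves the claim.

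Let $F_d$ be the set of $\lambda$ for which $M_\lambda$ has a singular vector of
level $d$ and charge $0$. It is Zariski closed, since it is the locus where a
matrix with polynomial entries has nonzero kernel. By the claim, for $n\ge d$,
\begin{equation}\label{equiv}
[\mu,\mu-1-2n]\in F_d\iff
\begin{array}{l}K(\mu)\mbox{ has an extremal vector}\\
\mbox{of charge $-n$ and depth $d$.}\end{array}
\end{equation}

Now let $w\in K(\mu)$ be a cusp of charge $j$ and depth $d$. Since
$\mu+2j\notin\Z$, all $w^{(i)}$ are nonzero. So both sides of (\ref{equiv}) hold
for all large $n$, and $F_d$ contains $P_\mu=P_{-\mu}$. By (\ref{equiv}) for
$-\mu$, the module $K(-\mu)$ has an extremal vector of depth $d$. Apply
$b\mapsto b^+$ to it repeatedly. By (\ref{bound}) we reach a cusp of depth $d$,
say of charge $i$. Equation (\ref{depth}) gives $i(i-\mu)=j(j+\mu)$, that is,
$(i+j)(i-j-\mu)=0$. Hence $i=-j$. So $-E(\mu)\subset E(-\mu)$, and equality
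follows by symmetry. \eop

\begin{proposition}\label{exist}
$J$ contains a nonzero vector of depth $(p-1)u$.
\end{proposition}
\pf Let $n\in\Z$. The numbers $k\kappa-n$ with $1\le k<u$ are not integers, so
Lemma \ref{reflect} gives
$$
E(n)=-E(\kappa-n)=E(n-\kappa)=-E(2\kappa-n)=\dots=-E(u\kappa-n).
$$
Thus
\begin{equation}\label{pn}
E(n)=-E(p-n).
\end{equation}
The PBW monomial $v^{(p-1)}\in K(p-1)$ is a cusp of charge $1-p$, by
(\ref{string}). So $K(1)$ has a cusp $w$ of charge $p-1$. By (\ref{depth}), its
depth is $(p-1)u$.

We show that $w$ does not lie in the kernel $R$ of $K(1)\to V_c$. This kernel is
generated by $v^{(1)}$, which is a chiral $(-1)$--vector of weight
$\lambda_{-1}$. So $R$ is a quotient of $K(-1)^1$. Let $B$ be the graded
dimension of $V_c$. That of $K(1)$ is $B/(1-x^{1/2})$, so that of $R$ is
$x^{1/2}B/(1-x^{1/2})$. In $K(-1)^1$ the PBW generator $G^\pm_{-r}$ has degree
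$r\mp1$, so this module also has graded dimension $B/(1-x^{1/2})$, counted from
its generator. Hence $R^{-1}\cong K(-1)$.

If $w\in R$, then $w$ becomes a cusp of charge $p$ in $K(-1)$. By (\ref{pn}),
$K(p+1)$ then has a cusp of charge $-p$. By (\ref{depth}) its depth is $-u$,
which is impossible.

So the image of $w$ in $V_c$ is a cusp of weight $\lambda_{2p-1}$. By
(\ref{string}), the image of $w^{(p-1)}$ is nonzero. It is a singular vector of
charge $0$ and level $(p-1)u>0$, so it lies in $J$. \eop

\section{Modules for quotients of $V_c$}

In this section $w\in V_c$ is any cusp of charge $j\ge1$ and depth $d$, and $I$
is the ideal it generates. The weight of $w$ is $\lambda_{2j+1}$. So
$\chi=w^{(j)}$ is a singular vector of level $d$, and it also generates $I$. Put
$$
g(\mu)=\phi_{\lambda_\mu}(\chi).
$$

\begin{proposition}\label{poly}
{\rm(1)} $g$ is a nonzero polynomial of degree at most $d$, and $S(I)$ is its set
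of roots.

{\rm(2)} $1,2,\dots,j$ are roots of $g$.
\end{proposition}
\pf We work in $L_{\lambda_\mu}$ and write $\phi=\phi_{\lambda_\mu}$. In this
module $G^+_{-1/2}v=0$. So level $\hf$ is spanned by $G^-_{-1/2}v$, and
$v'\circ G^-_{1/2}=0$.

(1) Suppose $\phi(\chi)=0$. We prove $\phi(I)=0$ by induction on the level. The
ideal $I$ is spanned by $\chi$ and the vectors $X_ra$, where $X_r$ is a negative
mode and $a\in I$ is homogeneous. By induction, $\phi(a)=0$ and $\phi(X_sa)=0$ for
$s\ge0$. The expansions (\ref{rat}) then give the following bounds for
$f(z)=\la v',X(z)Y(a,1)v\ra$.
$$
\begin{array}{l|cccc}
X&T&L&G^+&G^-\\ \hline
\mbox{order of the pole at $0$, at most}&0&1&0&1\\
\mbox{order of the pole at $1$, at most}&0&1&1&1\\
\mbox{order of the zero at $\infty$, at least}&2&3&2&3
\end{array}
$$
In each case there are more zeros than poles, so $f=0$. The expansion at $1$ gives
$\phi(X_ra)=0$, which completes the induction.

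By Lemma \ref{zhu}, $S(I)$ is therefore the set of roots of $g$, and
$\deg g\le d$. By Corollary \ref{nonzero}, $g\ne0$.

(2) For $0\le i\le j$ put $\psi_i=\la v',Y(w^{(j-i)},1)v^{(i)}\ra$, so that
$\psi_0=g(\mu)$. For $i<j$ consider
$$
f(z)=\la v',G^-(z)\,Y(w^{(j-i-1)},1)\,v^{(i)}\ra .
$$
Here $w^{(j-i-1)}$ is an $(i+1)$--vector, and $v^{(i)}$ is zero or a
$(-i)$--vector. So the expansions (\ref{rat}) at $\infty$, $0$ and $1$ are
$$
O(z^{-3}),\qquad \pm\psi_{i+1}z^{i-1}+O(z^i),\qquad
\psi_i(z-1)^{-i-2}+O\big((z-1)^{-i-1}\big).
$$
Hence $z^{1-i}(z-1)^{i+2}f(z)$ has no pole on the Riemann sphere and is constant.
Its values at $0$ and $1$ give $\psi_{i+1}=\pm\psi_i$. Thus $g(\mu)=\pm\psi_j$.

Now let $\mu=n\in\{1,\dots,j\}$. If $v^{(n)}\ne0$, it is chiral by (\ref{string}).
By Lemma \ref{step}(3), $v^{(n)}$ and $v^{(n-1)}$ are then linearly independent
singular vectors of the irreducible module $(L_{\lambda_n})^{1-n}$, which is
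impossible. So $v^{(n)}=0$. Hence $v^{(j)}=0$ and $g(n)=\pm\psi_j=0$. \eop

\section{Classification of the irreducible $L_{c_m}$--modules}

In this section we count the roots of $g$ and deduce the two main theorems.

\begin{theorem}\label{count}
The ideal $J$ is generated by a singular vector of level $(p-1)u$, and
$S(J)=\Sigma$.
\end{theorem}
\pf By Proposition \ref{exist}, $J\ne0$ and its least depth $d$ is at most
$(p-1)u$. By Lemma \ref{cusp}, $J$ contains a cusp $w$ of depth $d$ and charge
$j\ge1$, and $d=uj(j+1)/p$. Let $I$ and $g$ be as in Section 4.

By Proposition \ref{poly}, $1,\dots,j\in S(I)$. By Lemma \ref{rules}(3), $S(I)$
contains all the numbers
$$
n-k\kappa,\qquad 1\le n\le j,\quad 0\le k\le u-1 .
$$
They are distinct because $(p,u)=1$, and they are roots of $g\neq0$. Therefore
$$
ju\ \le\ \deg g\ \le\ d=\frac{uj(j+1)}{p}\ \le\ (p-1)u .
$$
The inequality $ju\le d$ gives $j\ge p-1$, and the last one gives $j\le p-1$. So
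equality holds throughout, $g$ has no other roots, and $S(I)=\Sigma$.

Suppose $J\ne I$. By Lemma \ref{cusp}, $J/I$ contains a cusp of charge $j'\ge1$
and weight $\lambda_{2j'+1}$. Its depth is at least $d$, so $j'\ge p-1$ by
(\ref{depth}). Since $I$ annihilates $J/I$, Lemma \ref{rules}(1) gives
$2j'+1\in\Sigma$. But the largest element of $\Sigma$ is $p-1$. Hence $J=I$. \eop

\begin{theorem}\label{final}
For every admissible $m$ we have $Z(J)=W^{c_m}\cup D^{c_m}$.
\end{theorem}
\pf We use (\ref{WD}) and $S(J)=\Sigma$. Let $1\le n\le p-1$. Starting from
$\lambda_n\in Z(J)$, Lemma \ref{rules}(2) gives $[n,n-1-2i]\in Z(J)$ for
$0\le i<n$. If $\mu\in\Sigma\setminus\Z$, then $\mu+\kappa\in\Sigma$, and Lemma
\ref{rules}(3) gives $P_\mu\subset Z(J)$. So $W^{c_m}\cup D^{c_m}\subset Z(J)$.

Conversely, let $[\mu,y]\in Z(J)$. Apply Lemma \ref{rules}(2) repeatedly, in each
of the two directions.

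If one of the two processes never stops, then $P_\mu\subset Z(J)$. So both $\mu$
and $-\mu$ lie in $\Sigma$. The integers in $\Sigma$ are positive, hence
$\mu\notin\Z$ and $[\mu,y]\in D^{c_m}$.

Otherwise the processes stop at points $[\mu,y+2i]$ and $[\mu,y-2i']$ of $Z(J)$,
where $i,i'\in\Z_+$ and
$$
(y+2i+1)^2=\mu^2=(y-2i'-1)^2 .
$$
The two numbers in parentheses are different, so they are opposite. Thus
$n=y+2i+1$ equals $i+i'+1$. Now $\lambda_n=[\mu,y+2i]\in Z(J)$, so $n\le p-1$.
Therefore $[\mu,y]=[n,n-1-2i]\in W^{c_m}$. \eop

Theorem \ref{main2} follows at once. If $m\in\N$, then $u=1$ and $D^{c_m}$ is
empty, so we also obtain Theorem \ref{main1}.

\begin{remark}
For $m=-\hf$, that is $c=-1$, Table 3.1 of \cite{EG} gives the polynomial of the
singular vector as $(3q^2-4h)(1+8h+3q^2)$. Its restriction to the weights
$\lambda_\mu$ has the roots $\mu=1,2,\hf,-\hf$. These are the elements of
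$\Sigma$, in agreement with Theorem \ref{count}.
\end{remark}

\end{document}
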